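\documentclass[a4paper, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ham}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defi}[1]{\textit{#1}}

\title{The growth rate of simplex-avoiding sets in the Hamming cube}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  Frankl and Rödl showed in~1987 that a subset of the Hamming cube without
  $k$ points at mutual distance~$s$ is exponentially sparse.  We determine
  the optimal exponent for every~$k \geq 3$ and every even~$s \geq n/2$,
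  where~$n$ is the dimension, and also for~$s/n$ slightly below~$1/2$.  In
  this range, forbidding one side length costs the same as forbidding all
  $k$-tuples whose average distance is at least~$s$.  For triangles
  with~$s \leq 2n/3$ the largest size is $2^{n+o(n)} \tau^{-(n - 3s/2)}$,
  where~$\tau$ is the golden ratio.  In particular, when~$4$ divides~$n$,
  the largest set of $\pm1$ vectors with no three mutually orthogonal has
  $(1.7733\ldots + o(1))^n$ elements.
\end{abstract}

\maketitle


\section{Introduction}

The forbidden-intersection theorem of Frankl and Rödl~\cite{FranklR1987},
proved in answer to a question of Erdős, says that excluding a single
intersection size can make a set system exponentially sparse.  It has become
a basic tool in extremal set theory (see Keevash and
Long~\cite{KeevashL2020}) and in Euclidean Ramsey theory (see Frankl and
Rödl~\cite{FranklR1990}), in part because it extends to configurations of
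more than two points.  For instance, for every~$k$ there is~$\eps > 0$ such
that, if~$n$ is a large multiple of~$4$, then any~$(2-\eps)^n$ vectors
in~$\{-1, 1\}^n$ include~$k$ that are mutually
orthogonal~\cite[Theorem~1.11]{FranklR1987}.  The proof does not identify
the best~$\eps$.

For two points, linear algebra gives the true exponent under a divisibility
hypothesis.  For three or more points there are several upper bounds, but to
our knowledge none of them was known to be tight.  The first such case, that
of equilateral triangles in the Hamming cube, is a main application of the
recursive theta body of Castro-Silva, Oliveira, Slot, and
Vallentin~\cite{CastroOSV2023}, who asked how the density of a
triangle-avoiding set behaves when the side length grows in proportion to
the dimension.
\medbreak

In this paper we find the exact exponential rate of this density, for
triangles and for regular simplices with any number of vertices, whenever
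the side is at least half the dimension or slightly less.


\subsection{Simplex-avoiding sets}

Let~$\Ham^n = \{0,1\}^n$ be the Hamming cube, whose elements we call
\defi{words}, and let~$d$ be the Hamming distance.  Fix an
integer~$k \geq 3$.  For an integer~$s \geq 1$, let~$H_k(n, s)$ be the
$k$-uniform hypergraph on~$\Ham^n$ whose edges are the sets of~$k$ words at
mutual distance~$s$.  Its independence number~$\alpha(H_k(n,s))$ is the
largest size of a set that contains no regular simplex with~$k$ vertices and
side~$s$.  The three distances in a triple of words have an even sum, so
only even~$s$ is of interest.

One way to avoid such a simplex is to keep the average distance among
any~$k$ words below~$s$.  If exactly~$r$ out of~$k$ bits are equal to~$1$,
then the fraction of pairs of these bits that differ is
\[
  f_k(r/k) = \frac{2r(k-r)}{k(k-1)}.
\]
Extend~$f_k$ to~$[0, 1]$ by linear interpolation between consecutive
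multiples of~$1/k$.  In a block of~$b$ coordinates there are
about~$2^{h(p)b}$ words of weight~$pb$, where~$h$ is the binary entropy
function, and any~$k$ of them have average distance at most~$f_k(p)b$.
Using several blocks with different values of~$p$ leads to the following
function.

\begin{definition}%
\label{def:rate}%
For~$\sigma \geq 0$, the \defi{rate function} is
\[
  R_k(\sigma) = \max\{\, \E\, h(P) : \text{$P$ is a random variable
    in~$[0,1]$ and $\E\, f_k(P) \leq \sigma$}\,\}.
\]
\end{definition}


\subsection{The growth rate}

Our main theorem says that this construction is optimal on the exponential
scale.

\begin{theorem}%
\label{thm:main}%
For every~$k \geq 3$ there is~$\sigma_k < 1/2$ such that
\[
  \alpha(H_k(n, s)) = 2^{(R_k(s/n) + o(1))n}
\]
as~$n \to \infty$, uniformly over all even~$s \geq \sigma_k n$.
\end{theorem}

Apart from the parity of~$s$, there is no arithmetic condition.  A set above
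the threshold also contains many configurations that are not regular.

\begin{theorem}%
\label{thm:patterns}%
Let~$k \geq 3$, $\sigma \geq 1/2$, and~$\eps > 0$, and let~$n$ be large.
If~$A \subseteq \Ham^n$ has at least~$2^{(R_k(\sigma) + \eps)n}$ elements
and~$s_{jl}$, for~$1 \leq j < l \leq k$, are even integers
in~$[n/2, \sigma n]$, then there are~$x_1$, \dots,~$x_k \in A$
with~$d(x_j, x_l) = s_{jl}$ for all~$j < l$.
\end{theorem}

For triangles the rate function has a closed form.
Write~$\tau = (1 + \sqrt{5})/2$.

\begin{corollary}%
\label{cor:triangles}%
There is~$\sigma_3 < 1/2$ such that, uniformly over all even~$s$
with $\sigma_3 n \leq s \leq 2n/3$,
\begin{equation}%
  \label{eq:triangles}
  \alpha(H_3(n, s)) = 2^{n + o(n)}\, \tau^{-(n - 3s/2)}.
\end{equation}
In particular, if~$4$ divides~$n$, then the largest subset of~$\{-1,1\}^n$
without three mutually orthogonal vectors has size
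$(2\tau^{-1/4} + o(1))^n = (1.7733\ldots + o(1))^n$.
\end{corollary}

The number~$\sigma_k$ produced by the proof is very close to~$1/2$, and we
do not compute it.  Some lower bound on~$s/n$ is necessary, because for
small~$s/n$ error-correcting codes are larger than the sets described above.
We do not determine the exponent in that range; see~\S\ref{sec:triangles}.


\subsection{Earlier bounds}

For pairs of words, Kleitman~\cite{Kleitman1966} showed that a Hamming ball
is the largest set of a given even diameter.  The rank method of Frankl and
Wilson~\cite{FranklW1981} shows that, if~$s \geq n/2$ and~$s/2$ is a prime
power, then forbidding the single distance~$s$ gives the same exponent as
forbidding all distances from~$s$ on (see Frankl~\cite{Frankl1986}).
Theorem~\ref{thm:main} is the counterpart of this statement for three or
more words.  The extremal sets are in general not balls: for three
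orthogonal vectors a ball gives only the base~$1.7547\ldots$.

For~$k \geq 3$, exponential decay of the density goes back to Frankl and
Rödl~\cite{FranklR1987}.  Explicit bounds for the related Euclidean problem
were obtained by Naslund~\cite{Naslund2020} with the slice rank, by
Kupavskii, Sagdeev, and Zakharov~\cite{KupavskiiSZ2022} from bounds for
pairs, and by Castro-Silva, Oliveira, Slot, and
Vallentin~\cite{CastroOSV2022} with semidefinite programming.  The latter
authors computed their recursive theta number for~$H_3(n, s)$ and
conjectured that, after division by~$2^n$, it decays exponentially
when~$s \approx n/c$ with~$c > 2$ and only linearly
when~$c = 2$~\cite[Conjecture~7.3]{CastroOSV2023}.  Our results concern the
independence number and leave this conjecture on the theta number aside.
They do show that for~$c = 2$ the two numbers differ by an exponential
factor.  For other recent work on the same extremal function, see Balogh,
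Chen, and Li~\cite{BaloghCL2026} and Csajbók, Mukkamala, and
Nagy~\cite{CsajbokMN2026}.

The golden ratio is familiar from Frankl's bound~$\tau^{-t} 2^n$ for the
size of a $3$-wise $t$-intersecting family (see Frankl~\cite{Frankl1991}).
Such a family has no triangle of side~$s$ when~$t > n - 3s/2$, and the lower
bound in~\eqref{eq:triangles} is essentially the standard construction of
these families.  What is new is the upper bound.


\subsection{Steering and the reservoir}

Given a large set~$A$, we keep~$k$ subsets of it and shrink them step by
step.  The \defi{predicted distance} between two subsets is the average
distance between their words.  In~\S\ref{sec:homogeneous} we show that we
may always work with sets for which the actual distance is concentrated
around this prediction.  The lemma we use is a relative of the pinning lemma
of Montanari~\cite{Montanari2008} and of Raghavendra and
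Tan~\cite{RaghavendraT2012}.

At the start all predictions are at most about~$n/2$.
In~\S\ref{sec:steering} we raise them by revealing~$k$ random words one
coordinate at a time, as in Marton's coupling~\cite{Marton1986}.  In each
coordinate the bits are coupled by a variant of Latin hypercube
sampling~\cite{McKayBC1979} that pushes any chosen set of pairs apart while
leaving all other pairs independent.  This lets us stop each pair when it
reaches its target, and an entropy count shows that above the
rate~$R_k(\sigma)$ every pair does reach it.

Steering attains the targets only up to a small multiple of~$n$.  To remove
the error we set aside in advance, in~\S\ref{sec:reservoir}, a small
\defi{reservoir} of coordinates on which all~$k$ words can still be chosen
almost freely at the end.  The basic step of this construction splits a
family according to whether a coordinate can be flipped, as in the proofs of
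Sauer's lemma~\cite{Sauer1972} and of the Frankl--Rödl theorem.  On the
reservoir our sets have subexponentially small density, so there the
Frankl--Rödl theorem can be applied and its constants do not matter.  This
is done in~\S\ref{sec:exact}, and it is the only substantial result that we
quote.


\subs\section*{}
\endinput
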